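\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the rigidity of Xu's discrete conformal
structures on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that a discrete conformal factor on an
ideally triangulated surface is determined by the lengths of the geodesic
boundary components. The proof rests on one identity, which writes the
Jacobian of the generalized angles of a right-angled hyperbolic hexagon as a
sum of squares. The edge weights do not occur in the identity, so no structure
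condition is needed. The same identity also gives the rigidity of Guo's vertex
scaling and of Guo-Luo's generalized circle packings on surfaces with geodesic
boundary.
\end{abstract}

\section{Introduction}

In discrete conformal geometry, the edge lengths of a triangulated surface are
controlled by one parameter at each vertex. The standard examples on closed
surfaces are Thurston's circle packings \cite{T} and Luo's vertex scaling
\cite{L}. Their counterparts on hyperbolic surfaces with geodesic boundary are
due to Guo-Luo \cite{GL} and Guo \cite{Guo}. Xu \cite{X} obtained a further
class from $3$-dimensional hyperbolic geometry and proved its global rigidity.
Here we derive that theorem directly from the cosine and sine laws.

Let $\Sigma$ be a compact surface with boundary components
$B=\{1,\dots,n\}$, and let $\mathcal T$ be an ideal triangulation of $\Sigma$
with edge set $E$ and face set $F$. Thus each face is a hexagon whose sides are
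alternately edges and boundary arcs, and the faces are glued along the edges.
We write $\{ij\}$ for an edge with ends on $i,j\in B$. Loops and multiple edges
are allowed.

A \textbf{discrete hyperbolic metric} is a function $l:E\to(0,+\infty)$. It
realizes each face as a right-angled hyperbolic hexagon, uniquely up to
isometry \cite[Section 2.4]{Bu}. The lengths of the three boundary arcs of a
face are its \textbf{generalized angles}. The \textbf{generalized combinatorial
curvature} $K_i$ is the sum of the generalized angles along $i\in B$, that is,
the length of this boundary component.

\begin{definition}[Xu \cite{X}]\label{defn}
Fix a weight $\eta:E\to(-1,+\infty)$. We call $u\in\mathbb R^n$ a
\textbf{discrete conformal factor} if the right side of
\begin{equation}\label{length in u}
\cosh l_{ij}=e^{u_i+u_j}+\eta_{ij}\sqrt{(1+e^{2u_i})(1+e^{2u_j})}
\end{equation}
exceeds $1$ on every edge. The curvature of the resulting metric $l$ is denoted
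by $K(u)$.
\end{definition}

The rigidity problem asks whether $u$ can be recovered from $K(u)$.

\begin{theorem}\label{main}
Let $(\Sigma,\mathcal T)$ be an ideally triangulated surface with boundary, with
any weight $\eta:E\to(-1,+\infty)$. If two discrete conformal factors $u,u'$
satisfy $K(u)=K(u')$, then $u=u'$.
\end{theorem}

\begin{remark}
The statement is known, and our contribution is the proof. Xu
\cite[Theorem 1.1]{X} proved it under the structure condition that
$\eta_{jk}+\eta_{ij}\eta_{ik}\geq0$ at each boundary arc of each face. The case
$\eta\in(-1,1]^E$ is that of the circle packings of type $(-1,-1,1)$ in
\cite[Theorem 1.4]{GL}. Xu-Zheng \cite{XZ2} proved it for all $\eta>-1$, as
the case (A2) of their classification \cite{XZ1}.
\end{remark}

These proofs follow the variational method of Colin de Verdi\`ere \cite{CdV},
in which the main task is to show that the Jacobian of the generalized angles
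of a hexagon is definite. In \cite{X} this takes four steps. An expansion in the
weights shows that the Jacobian is symmetric. A second expansion and the
structure condition show that it is nonsingular. The space of all admissible
factors and weights is shown to be connected. Finally, a third calculation
finds the signature at $\eta\equiv0$. In \cite{XZ2} the derivatives of the
angles are expressed through a face center in the Klein model, whose possible
positions are analyzed, and the families in the classification are then
treated separately.

We instead eliminate the weights at the outset. The variation of an edge length
then splits into two terms, one for each end of the edge. Collecting the six
terms of a hexagon by boundary arcs gives the sum of squares (\ref{squares}),
which displays symmetry and definiteness together. No determinant, continuity
argument, case distinction or energy function is needed.

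Section \ref{sec2} describes the admissible space. Section \ref{sec3} proves
the identity, and Section \ref{sec4} deduces Theorem \ref{main}. Section
\ref{sec5}, which is not needed for that theorem, applies the argument to other
discrete conformal structures.

\section{The admissible space}\label{sec2}

As in \cite{X}, define $\alpha_i\in(0,\frac\pi2)$ by $\cot\alpha_i=e^{u_i}$.
Then (\ref{length in u}) reads
\begin{equation}\label{length in alpha}
\cosh l_{ij}\,\sin\alpha_i\sin\alpha_j-\cos\alpha_i\cos\alpha_j=\eta_{ij}.
\end{equation}
Let $\mathcal W\subseteq(0,\frac\pi2)^n$ be the set of all $\alpha$ coming from
discrete conformal factors. The following observation is
\cite[Theorem 2.1]{X}; we include its proof.

\begin{lemma}\label{convex}
The set $\mathcal W$ is open and convex.
\end{lemma}

\begin{proof}
Equation (\ref{length in alpha}) has a solution $l_{ij}>0$ exactly when
$\cos(\alpha_i+\alpha_j)>-\eta_{ij}$. As the cosine decreases on $(0,\pi)$,
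this says that $\alpha_i+\alpha_j$ lies in a certain open interval.
\end{proof}

\section{Jacobian matrix of the generalized angles in a hexagon}\label{sec3}

Consider a single hexagon. Label its boundary arcs $1,2,3$, denote their
lengths by $\theta_1,\theta_2,\theta_3$, and regard
$\alpha_1,\alpha_2,\alpha_3$ as independent variables. Throughout this section
$(i,j,k)$ is an arbitrary ordering of $1,2,3$. Set
\[
C_{ij}=\cosh l_{ij},\qquad S_{ij}=\sinh l_{ij},\qquad t_i=\cot\alpha_i>0 .
\]
The cosine law for right-angled hexagons is
\begin{equation}\label{cosine law}
C_{jk}=S_{ij}S_{ik}\cosh\theta_i-C_{ij}C_{ik},
\end{equation}
and the sine law says that $A=S_{ij}S_{ik}\sinh\theta_i>0$ does not depend on
the ordering \cite[Section 2.4]{Bu}. To a vector $x\in\mathbb R^3$ we attach
six numbers, one for each end of each edge:
\[
x_{ij}=\frac{C_{ij}x_i+x_j}{S_{ij}} .
\]
In general $x_{ij}\neq x_{ji}$. Both factors in the chain rule for
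$\alpha\mapsto l\mapsto\theta$ have simple expressions in these numbers.

\begin{lemma}\label{derivatives}
Let $x,y\in\mathbb R^3$, and let $D_y=\sum_r y_r\,\partial/\partial\alpha_r$.
Then
\begin{align}
D_y\,l_{ij}&=-(t_i\,y_{ij}+t_j\,y_{ji}),\label{dl}\\
\sum_{r=1}^3x_r\frac{\partial\theta_r}{\partial l_{ij}}
&=-\frac{x_{ij}\cosh\theta_i-x_{ik}}{\sinh\theta_i}.\label{dtheta}
\end{align}
\end{lemma}

\begin{proof}
Apply $D_y$ to (\ref{length in alpha}) and divide by
$\sin\alpha_i\sin\alpha_j$. The result is
\[
S_{ij}\,D_y\,l_{ij}+t_i(C_{ij}y_i+y_j)+t_j(C_{ij}y_j+y_i)=0,
\]
which is (\ref{dl}).

Next, differentiate the cosine laws for $\theta_i$, $\theta_j$, $\theta_k$ with
respect to $l_{ij}$:
\begin{align*}
A\,\frac{\partial\theta_i}{\partial l_{ij}}
 &=S_{ij}C_{ik}-C_{ij}S_{ik}\cosh\theta_i,\\
A\,\frac{\partial\theta_j}{\partial l_{ij}}
 &=S_{ij}C_{jk}-C_{ij}S_{jk}\cosh\theta_j
  =-\frac{C_{jk}+C_{ij}C_{ik}}{S_{ij}}=-S_{ik}\cosh\theta_i,\\
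A\,\frac{\partial\theta_k}{\partial l_{ij}}&=S_{ij}.
\end{align*}
The middle line was simplified by the cosine law, first for $\theta_j$ and then
for $\theta_i$. Multiplying the three lines by $x_i,x_j,x_k$ and adding, we get
\begin{align*}
A\sum_{r=1}^3x_r\frac{\partial\theta_r}{\partial l_{ij}}
&=S_{ij}(C_{ik}x_i+x_k)-S_{ik}(C_{ij}x_i+x_j)\cosh\theta_i\\
&=S_{ij}S_{ik}\,(x_{ik}-x_{ij}\cosh\theta_i).
\end{align*}
Division by $A=S_{ij}S_{ik}\sinh\theta_i$ gives (\ref{dtheta}).
\end{proof}

\begin{theorem}\label{Jacobian}
The matrix
$\Lambda=\frac{\partial(\theta_1,\theta_2,\theta_3)}
{\partial(\alpha_1,\alpha_2,\alpha_3)}$ satisfies
\begin{equation}\label{squares}
\begin{aligned}
x^T\Lambda y=\sum_{i=1}^3\frac{t_i}{\sinh\theta_i}
\Big[&(x_{ij}-x_{ik})(y_{ij}-y_{ik})\\
&+(\cosh\theta_i-1)(x_{ij}y_{ij}+x_{ik}y_{ik})\Big]
\end{aligned}
\end{equation}
for all $x,y\in\mathbb R^3$, where $j,k$ are the two indices other than $i$. In
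particular, $\Lambda$ is symmetric and positive definite.
\end{theorem}

\begin{proof}
By the chain rule and (\ref{dl}), $x^T\Lambda y$ is a sum over the six ordered
pairs $(i,j)$. Applying (\ref{dtheta}) to each of them gives
\[
x^T\Lambda y
=-\sum_{(i,j)}t_i\,y_{ij}\sum_{r=1}^3x_r\frac{\partial\theta_r}{\partial l_{ij}}
=\sum_{(i,j)}\frac{t_i}{\sinh\theta_i}\,y_{ij}\,(x_{ij}\cosh\theta_i-x_{ik}).
\]
The terms $(i,j)$ and $(i,k)$ add up to the $i$-th term of (\ref{squares}).

The right side of (\ref{squares}) is symmetric in $x$ and $y$. For $y=x$ it is
a sum of squares with positive coefficients, so it is positive unless all six
$x_{ij}$ vanish. If $x\neq0$, choose $i$ with $|x_i|$ largest. Then
$C_{ij}|x_i|>|x_j|$, and so $x_{ij}\neq0$.
\end{proof}

\begin{remark}
The partial derivatives used in Lemma \ref{derivatives} are known. Those of
$\theta$ are the derivative cosine law (see \cite{GL}), and those of $l$ appear
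in \cite[Section 3]{X}. What we add is their arrangement in terms of the
$x_{ij}$, and hence (\ref{squares}). The quadratic forms that result are also
familiar. Summed around one boundary component, they give a multiple of
Fillastre's coarea form for polygons in the Lorentzian plane \cite{F}, with the
$x_{ij}$ as support numbers. Proving rigidity by adding quadratic forms attached
to the vertices is in the spirit of the work of Schlenker \cite{S} and Izmestiev
\cite{I} on convex polyhedra. We use no result from these papers.
\end{remark}

\section{Rigidity of the discrete conformal structures}\label{sec4}

For $x\in\mathbb R^n$ and $\sigma\in F$, let $x_\sigma\in\mathbb R^3$ list the
values of $x$ on the components containing the three boundary arcs of $\sigma$.
These components need not be distinct. Let $\theta_\sigma$ be the vector of
generalized angles of $\sigma$, and let $\Lambda_\sigma$ be its Jacobian matrix
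from Theorem \ref{Jacobian}.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By the definition of the curvature,
$x^TK(\alpha)=\sum_{\sigma}x_\sigma^T\,\theta_\sigma(\alpha_\sigma)$. Hence
\begin{equation}\label{global}
x^T\frac{\partial K}{\partial\alpha}\,y
=\sum_{\sigma\in F}x_\sigma^T\Lambda_\sigma\,y_\sigma
\qquad (x,y\in\mathbb R^n).
\end{equation}
Let $\alpha\neq\alpha'$ be points of $\mathcal W$ and put $x=\alpha'-\alpha$.
Each boundary component contains a boundary arc, so some $x_\sigma$ is nonzero.
By Lemma \ref{convex}, $\alpha+sx\in\mathcal W$ for $0\leq s\leq1$. Theorem
\ref{Jacobian} now gives
\[
x^T\big(K(\alpha')-K(\alpha)\big)
=\int_0^1\sum_{\sigma\in F}
x_\sigma^T\,\Lambda_\sigma(\alpha_\sigma+sx_\sigma)\,x_\sigma\,ds>0 .
\]
Therefore $K(\alpha')\neq K(\alpha)$.
\end{proof}

Formula (\ref{global}) and Theorem \ref{Jacobian} also prove the following.

\begin{proposition}\label{global Jacobian}
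For every weight $\eta:E\to(-1,+\infty)$, the matrix
$\partial K/\partial\alpha$ is symmetric and positive definite at each point of
$\mathcal W$.
\end{proposition}

Theorem \ref{Jacobian} and Proposition \ref{global Jacobian} are also the facts
about the Jacobian on which \cite{X} bases its results on the volume of
hyperbolic pyramids and on combinatorial curvature flows.

\section{Relationships with other discrete conformal structures}\label{sec5}

Section \ref{sec3} used the length formula only through (\ref{dl}) and the
inequalities $t_i>0$. These two facts also force the admissible space to be
convex.

\begin{proposition}\label{general}
For each $i\in B$, let $t_i(\alpha_i)$ be a smooth positive function on an open
interval $I_i$. For each edge $\{ij\}$, let $C_{ij}$ be a smooth function of two
variables on $I_i\times I_j$ with
\begin{equation}\label{system}
dC_{ij}=-(t_iC_{ij}+t_j)\,d\alpha_i-(t_jC_{ij}+t_i)\,d\alpha_j .
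\end{equation}
Then the set of $\alpha\in\prod_iI_i$ at which all $C_{ij}>1$ is convex. On this
set, the curvature of the metric defined by $\cosh l_{ij}=C_{ij}$ is an
injective function of $\alpha$.
\end{proposition}

\begin{proof}
Along a segment $\alpha+sx$ in $\prod_iI_i$, put
$\mu(s)=\exp\int_0^s(t_ix_i+t_jx_j)$. By (\ref{system}),
\[
\frac{d}{ds}\big[\mu\,(C_{ij}-1)\big]=-\mu\,(t_i+t_j)(x_i+x_j).
\]
Thus $\mu\,(C_{ij}-1)$ is monotone. If it is positive at both ends of the
segment, it is positive throughout, which proves convexity. Since
(\ref{system}) implies (\ref{dl}), the proofs of Theorems \ref{Jacobian} and
\ref{main} apply unchanged.
\end{proof}

Besides (\ref{length in u}), there are two unmixed families whose rigidity is
proved in \cite{XZ2}:
\begin{align}
C_{ij}&=-\sqrt{(1+\varepsilon_ie^{2f_i})(1+\varepsilon_je^{2f_j})}
        +\eta_{ij}e^{f_i+f_j},\tag{A1}\\
C_{ij}&=-\cosh(f_i-f_j)+\eta_{ij}e^{f_i+f_j}.\tag{A3}
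\end{align}
In (A1), $\varepsilon_i\in\{-1,0,1\}$ and $1+\varepsilon_ie^{2f_i}>0$. Taking
$t_i=\sqrt{1+\varepsilon_ie^{2f_i}}$, we find
\[
t_i\,\frac{\partial C_{ij}}{\partial f_i}
=-(t_i^2-1)t_j+t_i(C_{ij}+t_it_j)=t_iC_{ij}+t_j .
\]
In (A3), $\partial C_{ij}/\partial f_i=C_{ij}+e^{f_j-f_i}$, so
$t_i\,\partial C_{ij}/\partial f_i=t_iC_{ij}+t_j$ holds with $t_i=e^{f_i}$. In
both cases the change of variable $d\alpha_i=-df_i/t_i$ gives (\ref{system}),
and Proposition \ref{general} shows that $K$ determines $f$.

Family (A1) with $\varepsilon\equiv0$ is Guo's vertex scaling \cite{Guo}, for
which Li-Xu-Zhou \cite{LXZ} gave a proof by diagonal dominance. Family (A1)
with $\varepsilon\equiv1$ and family (A3) contain Guo-Luo's circle packings
\cite{GL} of types $(-1,-1,-1)$ and $(-1,-1,0)$ respectively. Our argument does
not cover the three mixed families of \cite{XZ2}, for which the coefficients
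$t_i$ of a hexagon can have different signs.

\begin{question}
Is there an analogue of (\ref{squares}) with positive coefficients for the
mixed families?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces},
Progr. Math. 106, Birkh\"auser, 1992.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Un principe variationnel pour les
empilements de cercles}, Invent. Math. 104 (1991), 655--669.

\bibitem{F} F. Fillastre, \emph{Polygons of the Lorentzian plane and spherical
simplexes}, arXiv:1111.3511.

\bibitem{Guo} R. Guo, \emph{Combinatorial Yamabe flow on hyperbolic surfaces
with boundary}, Commun. Contemp. Math. 13 (2011), 827--842. arXiv:1003.3910.

\bibitem{GL} R. Guo, F. Luo, \emph{Rigidity of polyhedral surfaces, II}, Geom.
Topol. 13 (2009), 1265--1312. arXiv:0711.0766.

\bibitem{I} I. Izmestiev, \emph{Infinitesimal rigidity of convex surfaces
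through the second derivative of the Hilbert-Einstein functional I: Polyhedral
case}, arXiv:1105.5066.

\bibitem{LXZ} S. Li, X. Xu, Z. Zhou, \emph{Combinatorial Yamabe flow on
hyperbolic bordered surfaces}, arXiv:2204.08191.

\bibitem{L} F. Luo, \emph{Combinatorial Yamabe flow on surfaces}, Commun.
Contemp. Math. 6 (2004), 765--780.

\bibitem{S} J.-M. Schlenker, \emph{Small deformations of polygons},
arXiv:math/0410058.

\bibitem{T} W. Thurston, \emph{The geometry and topology of three-manifolds},
Princeton lecture notes, Chapter 13.

\bibitem{X} X. Xu, \emph{A new class of discrete conformal structures on
surfaces with boundary}, arXiv:2110.08474.

\bibitem{XZ1} X. Xu, C. Zheng, \emph{Discrete conformal structures on surfaces
with boundary (I)---Classification}, arXiv:2401.05062.

\bibitem{XZ2} X. Xu, C. Zheng, \emph{Discrete conformal structures on surfaces
with boundary (II)---Rigidity and Existence}, arXiv:2407.19501.

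\end{thebibliography}

\end{document}
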